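# Nonfactorizable contributions to weak $D\to PV$ decays beyond the SU(3) limit

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study $D\to PV$ decays with broken flavor SU(3) and arbitrary strong phases. For $D^+$ and $D_s^+$ decays to a charged pseudoscalar and a neutral vector meson, we obtain the color-favored, color-suppressed and annihilation amplitudes in closed form, with all first-order breaking cancelled. We also find a cubic rate sum rule of the same accuracy. Both results use $\rho$–$\omega$ interference. We prove that the 67 branching ratios alone obey no relation of this accuracy, linear or nonlinear, beyond the known linear ones.

## I. Introduction

Factorization with three colors does not describe two-body charm decays. Sharma, Katoch and Verma [1] supplemented it, for the Cabibbo-favored $D\to PV$ modes, with SU(3)-symmetric nonfactorizable amplitudes. They took these to be real and fixed them by choosing signs for the measured amplitudes. Later analyses use complex quark-diagram amplitudes [2–5]. The favored modes then admit many solutions [3,4], and SU(3) breaking is either neglected or modelled. The extracted amplitudes therefore have errors of first order in the breaking parameter $\epsilon\propto m_s-m_d$.

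Some relations avoid this error. Grossman and Robinson [6] computed the linear amplitude and rate sum rules whose corrections are $O(\epsilon^2)$. Gavrilova, Grossman, Papiri and Schacht [7] showed that any symmetry-limit relation invariant under $d\leftrightarrow s$ has this accuracy. They deduced a linear *master sum rule*: in every U-spin family, the CKM-free Cabibbo-favored (CF) and doubly suppressed (DCS) rates add up to the singly suppressed (SCS) ones. Gronau [8] studied higher-order nonlinear relations for $D^0$ decays to two charged mesons.

Here we use the exchange argument of [7] to determine the amplitudes themselves up to $O(\epsilon^2)$, and to derive a sum rule that the linear ones do not imply. These two results concern a family of eighteen modes, which contains five of the eighteen CF decays of [1]. We then classify all relations of this accuracy among the branching ratios of the whole $D\to PV$ system. Section II contains the derivations and Section III the comparison with data.

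## II. Formalism

The weak Hamiltonian is

$$H_w=\frac{G_F}{\sqrt2}\sum_{i,j=d,s}h_{ij}\,[c_1(\bar uq_j)(\bar q_ic)+c_2(\bar q_iq_j)(\bar uc)],\qquad h_{ij}=V_{ci}^*V_{uj}.\tag{1}$$

We neglect $V_{cb}^*V_{ub}$, so that $h$ is traceless. As in [1], CKM-free amplitudes are normalized by

$$\Gamma=\frac{G_F^2}{2}|h_{ij}|^2\frac{p_c^3}{8\pi m_V^2}|\mathcal A|^2 .\tag{2}$$

We assume exact isospin, narrow resonances, ideal $\omega$–$\phi$ mixing, and smooth dependence of the flavor-basis amplitudes on the quark masses. For $V_u=u\bar u$ and $V_d=d\bar d$,

$$|\mathcal A(V_{u,d})|^2=\tfrac12\left(|\mathcal A(\omega)|^2+|\mathcal A(\rho^0)|^2\right)\pm{\rm Re}\,\mathcal A(\omega)^*\mathcal A(\rho^0).\tag{3}$$

The last term is accessible through $\rho$–$\omega$ interference in the $\pi^+\pi^-$ spectrum.

**Amplitudes.** Consider $D=c\bar q_a$ decaying to $P=u\bar q_b$ and $V=q_m\bar q_n$, with all indices in $\{d,s\}$. At $m_d=m_s$ the general U-spin-invariant amplitudes are

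$$h_{ij}\left[T\,\delta_{im}\delta_{jb}\delta_{an}+C\,\delta_{im}\delta_{ab}\delta_{jn}+A\,\delta_{ia}\delta_{bm}\delta_{jn}\right],\qquad h_{ij}A'\delta_{ia}\delta_{jb}\ \ \text{for }V_u .\tag{4}$$

Contractions containing $\delta_{ij}$ vanish. The remaining contraction is the hairpin $Z\,\delta_{ia}\delta_{jb}\,{\rm tr}V$, which is absorbed by

$$(T,C,A,A')\to(T+Z,\;C-Z,\;A+Z,\;A'+Z).$$

The four complex parameters thus include every nonfactorizable term.

The eighteen modes form nine mirror pairs under $d\leftrightarrow s$. Table I lists them with their symmetric amplitudes $X_k$. We choose signs so that both members $\mathcal A_k^\pm$ of a pair tend to $X_k$.

Now vary $\epsilon$ at fixed $m_u$ and $m_d+m_s$. Relabelling $d\leftrightarrow s$ gives $\mathcal A_k^-(\epsilon)=\mathcal A_k^+(-\epsilon)$, as in [7]. Hence, for $X_k\ne0$,

$$\ell_k\equiv\tfrac12\left(|\mathcal A_k^+|+|\mathcal A_k^-|\right)=|X_k|+O(\epsilon^2).\tag{5}$$

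This holds whatever the source of the breaking, including rescattering and the difference between $s$ and $d$ penguins.

Place the points $0,\ T,\ -C,\ A$ in the complex plane. By Table I, the four sides of this quadrilateral are the CF/DCS lengths $\ell_4,\ell_1,\ell_2,\ell_3$. Its diagonals are the SCS lengths $\ell_5,\ell_6$, and their midpoints are a distance $\ell_7/2$ apart. Define the symmetric matrix $G$ by

$$\begin{gathered}G_{TT}=\ell_4^2,\qquad G_{CC}=\ell_6^2,\qquad G_{AA}=\ell_3^2,\\ 2G_{TC}=\ell_1^2-\ell_4^2-\ell_6^2,\quad 2G_{CA}=\ell_2^2-\ell_3^2-\ell_6^2,\quad 2G_{TA}=\ell_3^2+\ell_4^2-\ell_5^2 .\end{gathered}\tag{6}$$

Equation (5) gives $G_{XY}={\rm Re}\,X^*Y+O(\epsilon^2)$. Suppose $C/T$ is not real, and put $\Delta=(G_{TT}G_{CC}-G_{TC}^2)^{1/2}$. Taking $T>0$ and solving for the real and imaginary parts, we find up to $O(\epsilon^2)$

$$\boxed{T=\ell_4,\qquad C=\frac{G_{TC}+i\Delta}{\ell_4},\qquad A=\frac{G_{TA}}{\ell_4}+i\,\frac{G_{TT}G_{CA}-G_{TC}G_{TA}}{\ell_4\,\Delta}.}\tag{7}$$

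The solution is unique apart from a common phase and overall complex conjugation, neither of which affects a rate.

The nine lengths obey three constraints. Two follow at once from Table I:

$$\ell_1^2+\ell_2^2+\ell_3^2+\ell_4^2=\ell_5^2+\ell_6^2+\ell_7^2+O(\epsilon^2),\qquad \ell_8^2=\ell_9^2+O(\epsilon^2).\tag{8}$$

Both are cases of the master sum rule. The first is Euler's quadrilateral identity, which also holds for a skew quadrilateral in space. But three complex numbers are linearly dependent over the reals, so their Gram determinant vanishes:

$$\boxed{G_{TT}G_{CC}G_{AA}+2G_{TC}G_{CA}G_{TA}-G_{TT}G_{CA}^2-G_{CC}G_{TA}^2-G_{AA}G_{TC}^2=O(\epsilon^2).}\tag{9}$$

This is the Cayley–Menger condition for the quadrilateral to be planar. A skew quadrilateral satisfies (8) and violates (9), so the new rule is independent.

**Completeness within the family.** Call a smooth function $F$ of the observables a *second-order relation* if $F=O(\epsilon^2)$ for all reduced amplitudes near a given symmetric point. We count such relations by their differentials. The point is taken to be generic, meaning that it avoids the zeros of finitely many nonzero polynomials. In particular, linearly independent combinations of reduced amplitudes that occur below have non-real ratios.

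Write $dF=2\,{\rm Re}\sum y_i\,d\mathcal A_i$. The amplitudes allowed through first order form a complex vector space, so $\sum y_i\,\delta\mathcal A_i=0$ on that space.

First-order shifts $\delta\mathcal A_k^\pm=\pm\delta_k$ arise by marking one quark line [9] with $+1$ for $s$ and $-1$ for $d$. Each of $T,C,A$ has three such lines. The marks form the patterns

$$(+,-,-),\quad(+,-,+),\quad(+,+,-),\quad(+,+,+).$$

They occur in rows $(1,4,5,7)$ for $T$, rows $(1,2,6,7)$ for $C$, and rows $(3,2,5,7)$ for $A$, counting the minus sign of $A$ in row 5. The only linear relation among the patterns has coefficients $(1,-1,-1,1)$. The two lines of $A'$ shift rows 8 and 9 independently. These shifts therefore span the hyperplane $\sum w_k\delta_k=0$, and for some complex $\lambda$

$$y_k^+-y_k^-=\lambda w_k,\qquad w=(1,-1,1,-1,-1,-1,1,0,0).\tag{10}$$

Let $F$ depend on the eighteen branching ratios and the four interference terms. Equivalently, it depends on the $|\mathcal A_k^\pm|^2$ and the four products ${\rm Re}\,\mathcal A(V_u)^*\mathcal A(V_d)$.

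In rows 1 and 2, $y_k^\pm$ is a real multiple of $X_k^*$. Thus $\lambda X_1$ and $\lambda X_2$ are both real, and $\lambda=0$. In rows 3, 4, 6 and 7, a product adds a real multiple of $A'^*$ to one member. This multiple vanishes because $X_k/A'$ is not real. It follows that $dF$ is a combination of the nine $d\ell_k^2$.

By (7), the symmetric values of the $\ell_k^2$ fill a manifold of dimension six: five for $T,C,A$ and one for $|A'|$. *There are thus exactly three independent second-order relations in this family, namely (8) and (9).*

**Branching ratios alone.** We next take all 67 $D\to PV$ modes, with general first-order SU(3) breaking. We count $K^0$ and $\bar K^0$ separately and hold the $\eta$–$\eta'$ mixing angle at a nonzero value. The modes form five U-spin families:

- $D^0\to P^+V^-$ and $D^0\to P^-V^+$, with 4 modes each;
- $D^+_{(s)}\to P^+V^0$ and $D^+_{(s)}\to V^+P^0$, with 18 each;
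- $D^0\to P^0V^0$, with 23.

*At a generic SU(3)-symmetric point, the differential of any second-order relation among these branching ratios is a combination of those of the five master sum rules and of $|\mathcal A(D_s^+\to\pi^+\rho^0)|^2=|\mathcal A(D_s^+\to\pi^0\rho^+)|^2$.*

Here $y_i=f_i\mathcal A_i^*$ with $f_i$ real, so every $y_i\mathcal A_i$ is real. The proof has four steps.

*Step 1: the amplitude sum rules.* Through first order there is one U-spin rule for each multiplet with $U\ge2$ in $D\otimes H_w\otimes P\otimes V$ [10]. This gives $1+1+6+6+7=21$ rules.

Isospin gives six more [6]. They involve $\bar K^*\pi$, $\bar K\rho$, $K^*\pi$, $K\rho$, $D\to\pi\rho$ and $D_s\to\pi\rho$. Denote their multipliers by $z_1,\dots,z_6$, in that order.

These 27 rules are independent. No isospin rule contains $D^0\to K^\pm K^{*\mp}$, so an isospin combination equal to a U-spin rule vanishes on both four-mode families. This forces $z_1=\dots=z_5=0$. The last rule meets the $P^+V^0$ family in a single nonvanishing amplitude, so $z_6=0$.

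To see that there are no others, decompose the amplitude tensor:

$$3\otimes9\otimes9=6\,(3)+5\,(6^*)+6\,(15)+(15')+2\,(24)+(42).\tag{11}$$

The weak tensor is $H^{ab}_c=\delta^a_uh_{bc}$, symmetrized (15) or antisymmetrized ($6^*$) in $a,b$. The breaking tensor is $M={\rm diag}(0,0,1)$. They supply the following vectors.

- The matrices $h,Mh,hM$ span $h$, $[M,h]$ and the unit matrix on $\{d,s\}$. This gives two independent vectors in $6^*$ and three in 15. The trace ${\rm tr}(Mh)$ gives one in 3.
- The tensor $\varepsilon^{ce(f}H^{ab}_cM^{g)}_e$ is a nonzero vector in $15'$.
- The highest components of $15\otimes8$ and $6^*\otimes8$ give nonzero vectors in 42 and 24. The DCS part of the latter is a nonzero isoscalar.
- For $H$ in 15, $\varepsilon_{af(g}H^{ab}_cM^f_{e)}$ gives a second vector in 24. It is independent because its DCS part is a nonzero traceless isovector.

Each copy in (11) has its own reduced matrix elements. The first-order space therefore has dimension at least $6+10+18+1+4+1=40=67-27$. Hence $y=y^U+y^I$, a sum of U-spin and isospin rules.

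*Step 2: a lemma on neutral mesons.* Let $\mathbf n=(0,1,-1)/\sqrt2$ in the basis $(u\bar u,d\bar d,s\bar s)$. Its components $n_N$ along $(\rho^0,\omega,\phi)$ or $(\pi^0,\eta,\eta')$ are real and nonzero. Consider two mirror triples of modes with

$$\mathcal A^\pm=\mathbf v\pm e\,\mathbf n,\qquad y^\pm=\boldsymbol\mu+(L\pm a)\,\mathbf n,\qquad \mathbf n\cdot\mathbf v=\mathbf n\cdot\boldsymbol\mu=0.\tag{12}$$

If all six products $y_N^\pm\mathcal A_N^\pm$ are real, then

$$Le=\Phi\,{\rm Im}(ae),\qquad \Phi=\sum_Nn_N^2\,\frac{{\rm Re}(x_N^2-1)}{{\rm Im}\,x_N},\qquad x_N=\frac{v_N}{e\,n_N}.\tag{13}$$

If also ${\rm Im}(ae)=0$, the six $f_i$ are equal.

To prove this, rescale to $e=1$ and put $m_N=\mu_N/n_N$. The difference and sum of the two reality conditions give

$${\rm Im}(m_N+L+ax_N)=0,\qquad {\rm Im}[(m_N+L)x_N+a]=0 .$$

Their solution is

$$m_N+L=-ax_N+2\,{\rm Re}\,a\;{\rm Re}\,x_N+{\rm Im}\,a\,\frac{{\rm Re}(x_N^2-1)}{{\rm Im}\,x_N}.$$

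Averaging with weights $n_N^2$ removes the terms linear in $m_N$ and $x_N$, and gives (13). For real $a$ we get $L=0$ and $m_N=ax_N^*$, as claimed. The rational function $\Phi$ has poles, so it is generically nonzero.

*Step 3: the families with charged mesons.* In a four-mode family all symmetric amplitudes are equal up to sign. Call them $\xi$ for $P^+V^-$ and $\xi'$ for $P^-V^+$. The $KK^*$ mode has no isospin term, so $y^U_i\mathcal A_i$ is real throughout the family. Hence $z_1\xi,\ z_4\xi,\ z_5\xi$ and $z_2\xi',\ z_3\xi',\ z_5\xi'$ are real, which gives $z_5=0$.

In the $P^+V^0$ family, $y^U$ obeys (10). The CF/DCS triples have the form (12) with $e=-X_5/\sqrt2$, and the SCS triples have it with $e=(X_1+X_2)/\sqrt2$. In both cases $L=\pm\lambda/\sqrt2$.

Row 5 and the SCS triples now carry no isospin term. They make $\lambda X_5$ and $\lambda(X_1+X_2)$ real, so $\lambda=0$. Rows 1 and 2 then make $z_1X_1$ and $z_3X_2$ real, so $z_1=z_3=0$. The same argument for $V^+P^0$ gives $z_2=z_4=0$.

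For the CF/DCS triples, (12) gives $\sum y^{U+}\mathcal A^+-\sum y^{U-}\mathcal A^-=2Le=0$. Therefore $z_6\,\mathcal A(D_s^+\to\pi^+\rho^0)$ is real. The remaining $y^I$ is then the differential of a multiple of the isospin rate equality. We subtract it, and the families decouple.

Each four-mode family has a single real multiplier, which gives its master sum rule. In each eighteen-mode family, $\lambda=0$ and the lemma leave five constants $f$: one for each of rows 1, 2 and 5, and one for each pair of triples. The sum $\sum f_i|\mathcal A_i|^2$ must be stationary in the symmetric parameters. Its coefficients of $|\mathbf v|^2$, $|X_1|^2$, $|X_2|^2$ and ${\rm Re}\,X_1^*X_2$ must therefore vanish. These four independent conditions leave only the master sum rule.

*Step 4: the neutral family.* With independent parameters $e$ and $\mathbf v,\mathbf g\perp\mathbf n$, the symmetric amplitudes are

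$$\begin{aligned}\bar K^0V,\ K^0V&:\ \mathbf v\pm e\,\mathbf n, & PK^{*0},\ P\bar K^{*0}&:\ \mathbf g\pm e\,\mathbf n,\\ \bar K^0K^{*0},\ K^0\bar K^{*0}&:\ \pm\sqrt2\,e, & PV&:\ -\sqrt2\,(\mathbf n\otimes\mathbf v+\mathbf g\otimes\mathbf n).\end{aligned}$$

There are three kinds of first-order term.

- Mirror-odd shifts of $\mathbf v$ and $\mathbf g$ force the form (12), with parameters $(L_V,a_V)$ and $(L_P,a_P)$.
- Arbitrary $PV$ terms orthogonal to $\mathbf n$ in both indices remove that part of $y$.
- Three terms contract two of the U-spin triplets $H_w,P,V$ together and the third with $M$. Each feeds one mirror pair and the $\mathbf n\otimes\mathbf n$ entry.

By the last item, $L_V=\kappa L_P$ for a fixed real $\kappa\ne0$. The $\mathbf n\otimes\mathbf n$ entry of $y$ and the sum of its two $KK^*$ entries are also multiples of $L_V$.

Varying $e$ gives ${\rm Im}(a_Ve)=-{\rm Im}(a_Pe)$. By (13), $(\Phi_V+\kappa\Phi_P)\,{\rm Im}(a_Ve)=0$. The first factor is generically nonzero, so $L_V=0$, and $f$ takes constant values $f_V,f_P$ on the two pairs of triples.

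Varying $\mathbf v$ and $\mathbf g$ now fixes the $PV$ block of $y$ to be $\sqrt2\,(f_V\,\mathbf n\otimes\mathbf v^*+f_P\,\mathbf g^*\otimes\mathbf n)$. Reality of $y_i\mathcal A_i$ requires $f_V=f_P$, and the variation of $e$ fixes the $KK^*$ entries. Only the master sum rule remains, which completes the proof.

This classification concerns first-order terms, so it does not address refinements at higher order such as those of [8].

## III. Results and Discussion

The following numbers are a hand evaluation meant as an illustration, not a fit. Table II gives the inputs. The CF values are those compiled in [4]. The others are rounded world averages [11], not updated for the most recent measurements. We use $\tau(D^+)=1.033$ ps, $\tau(D_s^+)=0.501$ ps and $\sin\theta_C=0.225$. Amplitudes are in units of $10^{-3}\,{\rm GeV}^2$, and errors are treated as uncorrelated.

We do not use interference data. By (3), both $|\mathcal A(V_u)|$ and $|\mathcal A(V_d)|$ lie between the two values $\big||\mathcal A(\omega)|\pm|\mathcal A(\rho^0)|\big|/\sqrt2$. For $D_s^+\to\pi^+V_{u,d}$ this gives $27\pm6$.

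In the three suppressed cases the lower limits are about 21, 40 and 57. There we *assume* $|\mathcal A(V_u)|=45\pm20$. This assumption matters mainly for $\ell_7$. The resulting lengths are in Table III.

The two sum rules together predict $\ell_1$ and $\ell_2$ from the other five lengths. Let $W=|T+A|$, and let $s$ and $t$ be the components of $X_7$ and $A$ along $T+A$:

$$W^2=2\ell_3^2+2\ell_4^2-\ell_5^2,\qquad s=\frac{W^2+\ell_7^2-\ell_6^2}{2W},\qquad t=\frac{W^2+\ell_3^2-\ell_4^2}{2W}.\tag{14}$$

Since $X_1=X_7-A$, planarity gives

$$\ell_1^2=(s-t)^2+\left(\sqrt{\ell_7^2-s^2}\pm\sqrt{\ell_3^2-t^2}\right)^2 .\tag{15}$$

The data give $W\simeq249$, $s\simeq-8$ and $t\simeq19$. The lower sign yields $\ell_1\simeq44$, far below the measured value. The upper sign, together with (8), yields

$$\ell_1=133\pm14\quad(151\pm29\ \text{Expt.}),\qquad \ell_2=240\pm14\quad(246\pm12\ \text{Expt.}).\tag{16}$$

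Linear propagation gives $\pm10$ for $\ell_1$. We have enlarged this to allow for the curvature of (15).

Combining $\ell_1$ with the measured $D^+\to\pi^+\bar K^{*0}$ rate, we obtain

$$B(D_s^+\to K^+K^{*0})=(6\pm2)\times10^{-5},\tag{17}$$

against the measured $(9\pm5)\times10^{-5}$. With the same inputs, the master sum rule (8) alone gives $\ell_1^2=(14.5\pm9.8)\times10^3$. That allows anything from $0.4\times10^{-5}$ to $10\times10^{-5}$.

Inserting the predicted lengths (16) in (7) gives $|T|=0.235\pm0.012\ {\rm GeV}^2$ and

$$\frac CT=(1.15\pm0.07)\,e^{i(151\pm4)^\circ},\qquad \frac AT=(0.22\pm0.02)\,e^{-i(80\pm17)^\circ}.\tag{18}$$

In [1] the factorizable part of $C$ is only about $0.03$–$0.04\ {\rm GeV}^2$, and that of $A$ is neglected. On that estimate, $|C|\simeq0.27\ {\rm GeV}^2$ and $|A|\simeq0.05\ {\rm GeV}^2$ are almost entirely nonfactorizable. The phases in (18) also depart from the real values assumed there.

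The five CF solutions of [3], conjugated to our orientation, all have $\arg(C/T)=159^\circ$. Their values of $\arg(A/T)$ are $-32^\circ$, $11^\circ$, $-77^\circ$, $-62^\circ$ and $36^\circ$. Equation (18) favors the third and fourth without any model of SU(3) breaking. Their moduli, $|C/T|\simeq0.9$ and $|A/T|\simeq0.1$, are smaller than ours, but values taken from CF modes alone still contain first-order breaking.

As a check of the cancellation, replace $m_V$ by $m_D$ in (2). This changes the relative normalization of individual modes by up to almost 40%. Yet the moduli in (18) move only to 1.13 and 0.21, the phases move by less than $1^\circ$, and (17) becomes $5.5\times10^{-5}$.

The quoted errors exclude second-order breaking and non-ideal $\omega$–$\phi$ mixing, which we have not calculated. Both matter most for the short lengths $\ell_1,\ell_3,\ell_7$. For scale, a shift of $\ell_1$ by $\epsilon^2|T|$ with $\epsilon=0.2$ moves (17) by about $1.4\times10^{-5}$.

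For the thirteen CF modes outside Table I we obtain no new prediction. Section II shows that branching ratios alone cannot supply a further second-order relation for them. For the modes of Table I, a sharper test of (9) needs a better measurement of $D_s^+\to K^+K^{*0}$ and the $\rho$–$\omega$ interference terms in $D^+_{(s)}\to\pi^+\pi^+\pi^-$ and $K^+\pi^+\pi^-$.

**Table I.** Mirror pairs and their symmetric amplitudes, up to sign.

| $k$ | $\mathcal A_k^+$ | $\mathcal A_k^-$ | Type | $X_k$ |
|---|---|---|---|---|
| 1 | $D^+\to\pi^+\bar K^{*0}$ | $D_s^+\to K^+K^{*0}$ | CF/DCS | $T+C$ |
| 2 | $D_s^+\to K^+\bar K^{*0}$ | $D^+\to\pi^+K^{*0}$ | CF/DCS | $C+A$ |
| 3 | $D_s^+\to\pi^+V_d$ | $D^+\to K^+\phi$ | CF/DCS | $A$ |
| 4 | $D_s^+\to\pi^+\phi$ | $D^+\to K^+V_d$ | CF/DCS | $T$ |
| 5 | $D^+\to K^+\bar K^{*0}$ | $D_s^+\to\pi^+K^{*0}$ | SCS | $T-A$ |
| 6 | $D^+\to\pi^+\phi$ | $D_s^+\to K^+V_d$ | SCS | $C$ |
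| 7 | $D_s^+\to K^+\phi$ | $D^+\to\pi^+V_d$ | SCS | $T+C+A$ |
| 8 | $D_s^+\to\pi^+V_u$ | $D^+\to K^+V_u$ | CF/DCS | $A'$ |
| 9 | $D_s^+\to K^+V_u$ | $D^+\to\pi^+V_u$ | SCS | $A'$ |

**Table II.** Branching ratios ($10^{-3}$) and amplitude moduli ($10^{-3}\,{\rm GeV}^2$).

| $D^+\to$ | $B$ | Modulus | $D_s^+\to$ | $B$ | Modulus |
|---|---|---|---|---|---|
| $\pi^+\bar K^{*0}$ | $15.7\pm1.3$ | 95 | $K^+\bar K^{*0}$ | $37.9\pm0.9$ | 227 |
| $K^+\bar K^{*0}$ | $3.7\pm0.2$ | 252 | $\pi^+\rho^0$ | $0.112\pm0.013$ | 8 |
| $\pi^+\rho^0$ | $0.83\pm0.15$ | 74 | $\pi^+\omega$ | $2.38\pm0.15$ | 38 |
| $\pi^+\omega$ | $0.28\pm0.06$ | 43 | $\pi^+\phi$ | $45.0\pm1.2$ | 264 |
| $\pi^+\phi$ | $5.70\pm0.14$ | 327 | $\pi^+K^{*0}$ | $2.5\pm0.4$ | 209 |
| $\pi^+K^{*0}$ | $0.345\pm0.060$ | 265 | $K^+\rho^0$ | $2.17\pm0.25$ | 179 |
| $K^+\rho^0$ | $0.19\pm0.05$ | 183 | $K^+\omega$ | $0.99\pm0.15$ | 123 |
| $K^+\omega$ | $0.057\pm0.023$ | 102 | $K^+\phi$ | $0.18\pm0.04$ | 92 |
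| $K^+\phi$ | $0.0090\pm0.0012$ | 77 | $K^+K^{*0}$ | $0.09\pm0.05$ | 207 |

**Table III.** Moduli and their pair averages ($10^{-3}\,{\rm GeV}^2$).

| $k$ | $+$ member | $-$ member | $\ell_k$ |
|---|---|---|---|
| 1 | $95\pm4$ | $207\pm58$ | $151\pm29$ |
| 2 | $227\pm3$ | $265\pm23$ | $246\pm12$ |
| 3 | $27\pm6$ | $77\pm5$ | $52\pm4$ |
| 4 | $264\pm4$ | $205\pm24$ | $235\pm12$ |
| 5 | $252\pm7$ | $209\pm17$ | $231\pm9$ |
| 6 | $327\pm4$ | $212\pm11$ | $270\pm6$ |
| 7 | $92\pm10$ | $73\pm14$ | $82\pm9$ |
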